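\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introductiontheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\newcommand{\Movb}{\overline{\operatorname{Mov}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Mori dreamness of blowups along space curves]{Short proofs on Mori dreamness of blowups along space curves}
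\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Duarte Guerreiro and Zikas: if two smooth space curves $C$ and $C'$ are linked by surfaces of large degree, then the blowup of $\PP^3$ along $C$ is a Mori Dream Space exactly when $C'$ is $\QQ$-canonical. The required contraction comes from one Koszul complex, and its flip from a rational section of a $\PP^1$-bundle. We deduce their description of the Mori dream locus in the linked family, and condense the proof of their theorem on curves in quartic surfaces. Examples determine how the two statements must be read.
\end{abstract}

\maketitle

\section{Introduction}

On a Mori Dream Space, in the sense of Hu and Keel \cite{HK}, every movable divisor becomes semiample on one of finitely many small modifications. The property is hard to decide even for the blowup $X\to\PP^3$ along a smooth curve $C$, which has Picard rank $2$. Blanc and Lamy \cite{BL} determined when $X$ is weak Fano, and so obtained many positive cases. In the other direction, Cutkosky \cite{Cut} and K\"uronya \cite{Kur} used quartic surfaces with round nef cones to construct curves with irrational asymptotic invariants.

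Duarte Guerreiro and Zikas \cite{DZ} studied the question as $C$ moves in the Hilbert scheme $H^S_{g,d}$ of smooth connected curves of genus $g$ and degree $d$. They obtained two main theorems, and we reprove both. The first extends the examples on quartics.

\begin{introductiontheorem}[Theorem \ref{thm:quartic}]\label{main:1}
Let $8g<d^2$ and $r=d^2-8(g-1)$. Assume that $r$ is not a square, that $x^2-ry^2=-8$ has no integer solution, and that $d\geq16$ or $64-8d+2g-2\leq0$. Let $C\in H^S_{g,d}$ be a general curve on a quartic, meaning that it lies on a smooth quartic $S$ with $\Pic(S)=\ZZ H\oplus\ZZ C$.

Then $\Movb(X)$ has an irrational extremal ray, so $X$ is not a Mori Dream Space.
\end{introductiontheorem}

The second theorem, which is the harder one, concerns linkage. Given $(g',d')$ and $n_1\leq n_2$, put
\begin{equation}\label{eq:gd}
d=n_1n_2-d',\qquad g=g'+\tfrac12(n_1+n_2-4)(d-d').
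\end{equation}
The \emph{linked family} $L_{g,d}\subset H^S_{g,d}$ consists of the curves that are $(n_1,n_2)$-linked to a member of $H^S_{g',d'}$.

\begin{introductiontheorem}[Theorems \ref{thm:criterion} \& \ref{thm:family}]\label{main:2}
Suppose that $H^S_{g',d'}\neq\emptyset$, and let $n_1,n_2$ be sufficiently large.

Then $L_{g,d}$ is non-empty and open in $H^S_{g,d}$. There is a countable union $V_{g,d}$ of closed subsets of $L_{g,d}$ such that the blowup $X$ along $C\in L_{g,d}$ is a Mori Dream Space if and only if $C\in V_{g,d}$. For every other $C\in L_{g,d}$, some nef integral divisor on $X$ is not semiample. These closed subsets have positive codimension in every component of $L_{g,d}$ provided that
\begin{equation}\label{eq:range}
g'\geq2,\qquad d'\geq\min\{2g'-2,\ 3g'/2\},\qquad (g',d')\neq(3,4),(4,6).
\end{equation}
\end{introductiontheorem}

Two conventions that are implicit in \cite{DZ} are explicit above. In Theorem \ref{main:1}, ``general'' has the meaning used in the proof of \cite[Theorem 4.11]{DZ}. It cannot mean general in an arbitrary component of the locus of curves on quartics (Example \ref{ex:conic}). Theorem \ref{main:2} concerns the linked family, as do the proofs of \cite[Theorem 4.7 and Corollary 5.18]{DZ}. The introduction of \cite{DZ} summarizes those results with $H^S_{g,d}$ in place of $L_{g,d}$. We do not prove that wording, because both of its assertions fail when it is taken literally (Examples \ref{ex:nodal} and \ref{ex:other}).

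The difficulty in Theorem \ref{main:2} is to show that $X$ \emph{is} a Mori Dream Space when the residual curve $C'$ is $\QQ$-canonical. One has to contract $C'$ and then flip it. In \cite[\S\S5.2--5.4]{DZ} the contraction rests on nested inductions on cohomology groups. The flip is built from a tower of blowups governed by the Euclidean algorithm, with new contractions at every level. Here the contraction follows from Serre vanishing on one Koszul complex (Proposition \ref{prop:contraction}), and the flip is written down in one step (Proposition \ref{prop:flip}). We also observe that $C$ determines $C'$, so that $V_{g,d}$ is the preimage of the $\QQ$-canonical locus under an open continuous map. The linking surfaces need not be smooth.

Several ideas come from earlier work. The cones of $X$, the torsion obstruction and the dimension count in Proposition \ref{prop:count} are due to \cite{DZ}. Our proof of Theorem \ref{main:1} is a condensed form of theirs, and the method goes back to \cite{Cut}. Lifting a section through thickenings of a negative curve is the idea behind Artin's contraction criterion \cite{Art}. The flip is a two-divisor case of a construction of Ito \cite[Proposition 2.5]{Ito}, which we prove directly; see Remark \ref{rem:Ito}. For a recent family of surfaces whose Mori dreamness is also governed by torsion, see \cite{LN}.

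Section \ref{sec:prelim} collects background on linkage and $\QQ$-canonical curves. Section \ref{sec:criterion} contains the contraction and the flip, and Section \ref{sec:main} deduces the two theorems. Section \ref{sec:examples}, which the proofs do not use, gives the three examples.

\subsection*{Notations and Conventions}
The ground field is $\CC$. We write $H$ for the hyperplane class and its pullbacks, and $E$ for the exceptional divisor of $X\to\PP^3$. Thus $\Pic(X)=\ZZ H\oplus\ZZ E$, $H^2\cdot E=0$ and $H\cdot E^2=-d$. The closed cone spanned by $D_1,D_2$ is $\langle D_1,D_2\rangle$, and $\PP(\mathcal F)=\operatorname{Proj}\operatorname{Sym}\mathcal F$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mori Dream Spaces}

An \emph{SQM} of $X$ is a birational map to a normal $\QQ$-factorial projective variety that is an isomorphism in codimension $1$. We use it to identify divisor classes on the two varieties.

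\begin{definition}[{\cite[Definition 1.10]{HK}}]\label{def:MDS}
A normal $\QQ$-factorial projective variety $X$ with $\Pic(X)_\QQ=N^1(X)_\QQ$ is a \emph{Mori Dream Space} if $\Mov(X)$ is the union of the nef cones of finitely many SQMs, including $X$ itself, and each of these cones is spanned by finitely many semiample divisors.
\end{definition}

In particular, nef integral divisors on a Mori Dream Space are semiample.

\subsection{Linkage}

Let $Y=\{f_1=f_2=0\}\subset\PP^3$ be a complete intersection curve with $\deg f_i=n_i$. Locally Cohen--Macaulay curves $C,C'\subset Y$ are \emph{$(n_1,n_2)$-linked} by $Y$, or \emph{residual} in $Y$, if $\II_Y:\II_C=\II_{C'}$. This relation is symmetric. For reduced curves without common components it says that $Y=C\cup C'$ as schemes. We use the following standard facts.

\begin{proposition}\label{prop:liaison}
Let $C$ and $C'$ be $(n_1,n_2)$-linked by $Y$.
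\begin{enumerate}
\item \textup{(\cite{PS,Rao})} Their genera and degrees satisfy \eqref{eq:gd}. Moreover
\[
\II_C/\II_Y\cong\omega_{C'}(4-n_1-n_2),
\]
and $h^1(\II_C(m))=h^1(\II_{C'}(n_1+n_2-4-m))$ for all $m$.
\item \textup{(\cite[Theorem 2.6]{Kle})} If the pair $C\subset Y$ moves in a flat family of such pairs, then the residual curves form a flat family.
\end{enumerate}
\end{proposition}

When $C$ is smooth, $f_i$ gives a section $s_i$ of $\OO_X(n_iH-E)$. Denote its divisor by $S_i$.

\begin{lemma}\label{lem:residual}
If $C$ is smooth and $C'$ is smooth or nodal, then the scheme $\Gamma=S_1\cap S_2$ maps isomorphically onto $C'$, and
\[
\OO_\Gamma(S_1)\cong\omega_{C'}(4-n_2),\qquad \OO_\Gamma(S_2)\cong\omega_{C'}(4-n_1).
\]
\end{lemma}

\begin{proof}
As $C$ is a local complete intersection, $X=\PP(\II_C)$, with tautological bundle $\OO_X(-E)$. The zero scheme of $s_1,s_2$ is $\PP(\II_C/\II_Y)$. Since $\II_C/\II_Y$ is the line bundle $\omega_{C'}(4-n_1-n_2)$ on $C'$, this scheme is $C'$, and $\OO_X(-E)$ restricts to that line bundle.
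\end{proof}

\subsection{$\QQ$-canonical curves}

Following \cite{DZ}, we call $C'\in H^S_{g',d'}$ \emph{$\QQ$-canonical} if $\mu K_{C'}\sim\nu H$ for some integers $\mu\neq0$ and $\nu$. Equivalently, the degree zero class $d'K_{C'}-(2g'-2)H$ is torsion. The $\QQ$-canonical locus is therefore the union of the sets
\[
\KK_k=\big\{C'\in H^S_{g',d'}\ \big|\ kd'K_{C'}\sim k(2g'-2)H\big\},\qquad k\geq1.
\]
Each $\KK_k$ is closed, by semicontinuity of $h^0$.

\begin{proposition}[{cf.\ \cite[Proposition 2.15]{DZ}}]\label{prop:count}
If \eqref{eq:range} holds, then $\KK_k$ is nowhere dense in $H^S_{g',d'}$.
\end{proposition}

\begin{proof}
Every component of $H^S_{g',d'}$ has dimension at least $4d'$ \cite[Theorem 12.1]{HarDef}. On a fixed abstract curve of genus $g'$, only finitely many classes $D$ satisfy $k(2g'-2)D\sim kd'K$. An embedding with hyperplane class $D$ is given by four sections up to a common scalar. Since curves of genus $g'$ have $3g'-3$ moduli, it suffices to prove
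\[
(3g'-3)+(4h^0(D)-1)<4d'
\]
for every very ample $D$ of degree $d'$.

If $D$ is non-special, the left side is $4d'-g'$. If $D\sim K$, it is $4d'+4-g'$, and $g'\geq5$ by very ampleness and \eqref{eq:range}. Otherwise $D$ is special with $d'<2g'-2$, so $3g'\leq2d'$. Clifford's inequality \cite[IV.5.4]{Har} is then strict, because a special multiple of a $g^1_2$ is not very ample. Hence $2h^0(D)\leq d'+1$, and the left side is at most $4d'-2$.
\end{proof}

\section{A criterion for Mori dreamness}\label{sec:criterion}

\begin{setup}\label{setup}
Let $X$ be the blowup along $C\in H^S_{g,d}$. Let $S_i=\{s_i=0\}\in|n_iH-E|$, with $n_1\leq n_2$. Assume that the scheme $\Gamma=S_1\cap S_2$ is irreducible of dimension $1$, and that
\[
a_i:=-S_i\cdot\Gamma>0\qquad(i=1,2).
\]
Put $e=H\cdot\Gamma$ and $\delta=n_2-n_1$, so that $a_1-a_2=\delta e$. We have $e>0$, since $S_i$ is positive on the curves contracted by $X\to\PP^3$. Define the class
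\begin{equation}\label{eq:N}
N=eS_1+a_1H=eS_2+a_2H.
\end{equation}
Then $N\cdot\Gamma=0$ and
\begin{equation}\label{eq:relation}
a_1S_2\sim a_2S_1+\delta N.
\end{equation}
\end{setup}

We keep this setup throughout the section.

\begin{lemma}\label{lem:cones}
We have $\Nef(X)=\langle H,N\rangle$ and $\Mov(X)\subseteq\langle H,S_2\rangle$. The only integral curve of $N$-degree zero is $\Gamma_{\mathrm{red}}$.
\end{lemma}

\begin{proof}
An integral curve $\gamma\neq\Gamma_{\mathrm{red}}$ is not contained in $S_i$ for some $i$. The numbers $S_i\cdot\gamma$ and $H\cdot\gamma$ are then non-negative. They are not both zero, as $H$ and $S_i$ generate $\Pic(X)$, so $N\cdot\gamma>0$. Thus $H$ and $N$ are independent, nef and not ample, and they span $\Nef(X)$.

If $D\sim xH+yS_2$ is movable, then $D\cdot E$ and $D\cdot S_1$ are represented by effective cycles. Hence
\[
0\leq D\cdot E\cdot H=yd\quad\text{and}\quad 0\leq D\cdot S_1\cdot N=x(e^2+a_2n_1).\qedhere
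\]
\end{proof}

\subsection{The contraction}

\begin{proposition}\label{prop:contraction}
If $N$ is semiample, then $\OO_\Gamma(N)$ is torsion. The converse holds provided that
\begin{equation}\label{eq:vanishing}
H^1\big(\Gamma,\OO_\Gamma(-iS_1-jS_2)\big)=0\quad\text{for all $i,j\geq0$ with $i+j>0$.}
\end{equation}
\end{proposition}

\begin{proof}
A globally generated line bundle of degree zero on $\Gamma$ is trivial, which gives the first claim.

For the converse, choose $M=mN$ with $m\geq3$ and $\OO_\Gamma(M)\cong\OO_\Gamma$. By \eqref{eq:N}, the classes $M-S_1$, $M-S_2$ and $M-S_1-S_2$ are positive combinations of $H$ and $N$, so they are ample. Take $k\gg0$. Each $k(M-S_i)$ is base point free, so the base locus of $|kM|$ lies in $S_1\cap S_2=\Gamma$. It is therefore enough to prove that $H^1(\II_\Gamma(kM))=0$, for then a nowhere vanishing section of $\OO_\Gamma(kM)$ lifts to $X$.

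The ideal sheaf $\JJ=(s_1^k,s_2^k)$ has the Koszul resolution
\[
0\to\OO_X\big(k(M-S_1-S_2)\big)\to\bigoplus_{i=1}^2\OO_X\big(k(M-S_i)\big)\to\JJ(kM)\to0,
\]
so $H^1(\JJ(kM))=0$ by Serre vanishing. Since $s_1,s_2$ form a regular sequence along $\Gamma$, the monomials $s_1^is_2^j$ give a filtration of $\II_\Gamma/\JJ$ with quotients
\[
\OO_\Gamma(-iS_1-jS_2),\qquad 0\leq i,j<k,\quad i+j>0.
\]
Twisting by $kM$ does not change these quotients, so \eqref{eq:vanishing} gives $H^1\big((\II_\Gamma/\JJ)(kM)\big)=0$. Hence $H^1(\II_\Gamma(kM))=0$.
\end{proof}

\subsection{The flip}

\begin{proposition}\label{prop:flip}
The variety $X$ is a Mori Dream Space if and only if $N$ is semiample. In that case its Mori chambers in $\Mov(X)$ are $\langle H,N\rangle$ and $\langle N,S_2\rangle$.
\end{proposition}

\begin{proof}
The condition is necessary because $N$ is nef. Suppose that it holds. Some multiple $kN$ defines a morphism $\varphi\colon X\to Z$ with connected fibres onto a normal variety, with $kN\sim\varphi^*A$ and $A$ very ample. By Lemma \ref{lem:cones} and Zariski's Main Theorem, $\varphi$ contracts $\Gamma$ to a point $z$ and identifies $U=X\setminus\Gamma$ with $Z\setminus\{z\}$.

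The sections $s_1,s_2$ have no common zero on $U$. By \eqref{eq:relation} they give a surjection
\[
\big(s_2^{ka_1},\,s_1^{ka_2}\big)\colon\ \OO_U\oplus\OO_U(\delta A)\longrightarrow\OO_U(ka_1S_2).
\]
This is a section $\sigma$, defined over $U$, of the $\PP^1$-bundle
\[
P=\PP\big(\OO_Z\oplus\OO_Z(\delta A)\big)\longrightarrow Z,
\]
and $\sigma^*\OO_P(1)=\OO_U(ka_1S_2)$. Let $X^+$ be the normalization of the closure of $\sigma(U)$. The complement of $U$ in $X^+$ is finite over the fibre $P_z\cong\PP^1$, so it has dimension at most $1$. Thus $X\dashrightarrow X^+$ is an isomorphism in codimension $1$, and $\Cl(X^+)=\Pic(X)$.

On $X^+$, the classes $kN$ and $ka_1S_2$ are the pullbacks of the globally generated line bundles $\OO_Z(A)$ and $\OO_P(1)$. They span $\Cl(X^+)_\QQ$. Hence $X^+$ is $\QQ$-factorial, $N$ and $S_2$ are semiample on it, and
\[
\langle N,S_2\rangle\subseteq\Nef(X^+)\subseteq\Movb(X)\subseteq\langle H,S_2\rangle=\Nef(X)\cup\langle N,S_2\rangle.
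\]
If the first inclusion were strict, some class would be ample on both $X$ and $X^+$, and $X\dashrightarrow X^+$ would be an isomorphism. This is impossible, since $S_2$ is nef on $X^+$ but not on $X$. So both nef cones are spanned by semiample divisors, and their union is $\Mov(X)$. This verifies Definition \ref{def:MDS}.
\end{proof}

\begin{remark}\label{rem:Ito}
If $N$ is semiample, a general $T\in|kN|$ and two general planes $H_1,H_2$ satisfy $S_1\cap S_2\cap T=E\cap H_1\cap H_2=\emptyset$. Mori dreamness then also follows from \cite[Theorem 1.3]{Ito}. That theorem is applied in \cite{DZ} to complete and almost complete intersections. Proposition \ref{prop:contraction} supplies the third surface needed to apply it to linked curves.
\end{remark}

\section{Mori dreamness in $H^S_{g,d}$}\label{sec:main}

\subsection{Linked curves}

\begin{theorem}\label{thm:criterion}
Let $C\in H^S_{g,d}$ be $(n_1,n_2)$-linked to $C'\in H^S_{g',d'}$, where
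\begin{equation}\label{eq:large}
4\leq n_1\leq n_2\quad\text{and}\quad(n_1-4)d'>4g'-4.
\end{equation}
If $C'$ is $\QQ$-canonical, then the blowup $X$ along $C$ is a Mori Dream Space. Otherwise $X$ has a nef integral divisor that is not semiample.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:residual} we are in Setup \ref{setup}, with $\Gamma\cong C'$, $e=d'$ and
\[
a_1\geq a_2=(n_1-4)d'-(2g'-2)>\max\{0,\,2g'-2\}.
\]
The line bundles in \eqref{eq:vanishing} have degree $ia_1+ja_2>2g'-2$, so \eqref{eq:vanishing} holds. Furthermore
\[
N|_\Gamma\sim d'\big(K_{C'}-(n_1-4)H\big)+a_2H=d'K_{C'}-(2g'-2)H,
\]
which is torsion exactly when $C'$ is $\QQ$-canonical. Now apply Propositions \ref{prop:contraction} and \ref{prop:flip} to the nef divisor $N$.
\end{proof}

We now let the curves vary. Call $n_1\leq n_2$ \emph{sufficiently large} if \eqref{eq:large} holds and $\II_{C'}$ is $(n_1-3)$-regular for every $C'\in H^S_{g',d'}$. This is true for $n_1\gg0$, as the Hilbert scheme is of finite type. It implies that $H^1(\II_{C'}(m))=0$ for $m\geq n_1-4$, and that $\II_{C'}(n_1-1)$ is globally generated.

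\begin{lemma}\label{lem:family}
Let $n_1,n_2$ be sufficiently large. Then $L_{g,d}$ is open in $H^S_{g,d}$, and each $C\in L_{g,d}$ is $(n_1,n_2)$-linked to a unique curve $\lambda(C)$. The map $\lambda\colon L_{g,d}\to H^S_{g',d'}$ is continuous, open and surjective.
\end{lemma}

\begin{proof}
Let $C\in L_{g,d}$ be linked to $C'\in H^S_{g',d'}$ by $Y=\{f_1=f_2=0\}$. The line bundle $(\II_C/\II_Y)(n_i)$ on $C'$ has degree $-a_i<0$. So every form of degree $n_i$ that vanishes on $C$ vanishes on $Y$. Thus $Y$ is the only complete intersection of its type containing $C$, and $C'$ is unique.

By Proposition \ref{prop:liaison}(1) we have $H^1(\II_C(n_i))=0$. By cohomology and base change \cite[III.12.11]{Har}, $f_1$ and $f_2$ extend to forms vanishing on the universal curve over a neighbourhood of $[C]$. After shrinking the neighbourhood, they define a flat family of complete intersections. The residual curves form a flat family by Proposition \ref{prop:liaison}(2), and after shrinking again they are smooth and connected. Hence $L_{g,d}$ is open and $\lambda$ is continuous.

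Since $H^1(\II_{C'}(n_i))=0$, the same argument applies with $C$ and $C'$ exchanged. It gives a continuous local section of $\lambda$ sending $C'$ to $C$. A map with a continuous local section through every point is open.

Finally, let $C'\in H^S_{g',d'}$ be arbitrary. The forms of degree $n_i$ vanishing on $C'$ give a very ample system on the blowup $\PP(\II_{C'})$. By Bertini's theorem, general such forms $f_1,f_2$ cut out a smooth connected curve $\PP(\II_{C'}/\II_Y)$ that is not in the exceptional divisor. Its non-empty fibres over $\PP^3$ are projective spaces, hence reduced points. So it embeds in $\PP^3$ as a curve $C\neq C'$, the support of $\II_{C'}/\II_Y$. The scheme $Y$ agrees with $C$ away from $C'$, and with $C'$ away from $C$. A generically reduced complete intersection is reduced, so $Y=C\cup C'$ and $\lambda(C)=C'$.
\end{proof}

\begin{theorem}\label{thm:family}
Theorem \ref{main:2} holds with $V_{g,d}=\bigcup_{k\geq1}\lambda^{-1}(\KK_k)$.
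\end{theorem}

\begin{proof}
By Lemma \ref{lem:family}, the set $L_{g,d}$ is non-empty and open, and each $\lambda^{-1}(\KK_k)$ is closed in it. The assertions about $X$ are Theorem \ref{thm:criterion}. Under \eqref{eq:range}, the set $\KK_k$ has empty interior by Proposition \ref{prop:count}. So does $\lambda^{-1}(\KK_k)$, because $\lambda$ is open.
\end{proof}

\begin{remark}
Under \eqref{eq:range}, the set $L_{g,d}\setminus V_{g,d}$ is dense in $L_{g,d}$, since $\CC$ is uncountable. For $(g',d')=(2,5)$ the set $V_{g,d}$ is non-empty: embed a curve of genus $2$ by a divisor $D$ with $2D\sim5K$. This recovers the conclusion of \cite{DZ} that Mori dreamness is not open in these families.
\end{remark}

\subsection{Curves on quartic surfaces}

If $8g<d^2$ and $(g,d)\neq(3,5)$, then some $C\in H^S_{g,d}$ lies on a smooth quartic $S$ with $\Pic(S)=\ZZ H\oplus\ZZ C$; see \cite{Mor} and \cite[Theorem 1.1]{Knu}. The pair $(3,5)$ has $r=9$, so the curves in Theorem \ref{main:1} always exist.

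\begin{theorem}\label{thm:quartic}
Under the assumptions of Theorem \ref{main:1},
\[
\Movb(X)=\Nef(X)=\langle H,\ \tau H-E\rangle,\qquad\text{where }\tau=\frac{d+\sqrt r}{4}\notin\QQ.
\]
\end{theorem}

\begin{proof}
On $S$ we have $4(xH+yC)^2=(4x+dy)^2-ry^2$, so no class has square $-2$. By adjunction, every curve on $S$ therefore lies in the closed positive cone
\[
\mathcal P=\{D\mid D^2\geq0,\ D\cdot H\geq0\}.
\]
By the Hodge index theorem, every class in $\mathcal P$ is then nef. For $y\geq0$, the formula above shows that $xH-yC\in\mathcal P$ if and only if $x\geq\tau y$.

By assumption $16-d\leq0$ or $(16-d)^2\leq r$, and in both cases $\tau\geq4$. Identify $S$ with its strict transform, which has class $4H-E$ and satisfies $E|_S=C$. The class $\tau H-E=S+(\tau-4)H$ is non-negative on curves not contained in $S$, and its restriction to $S$ lies in $\mathcal P$. So it is nef.

Conversely, let $D\sim xH-yE$ be movable. Then $yd=D\cdot E\cdot H\geq0$. Also $D|_S$ is effective, so $x\geq\tau y$. Thus
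\[
\Movb(X)\subseteq\langle H,\tau H-E\rangle\subseteq\Nef(X)\subseteq\Movb(X).\qedhere
\]
\end{proof}

\section{Degenerations and other components}\label{sec:examples}

The first two examples show that $L_{g,d}$ cannot be replaced by $H^S_{g,d}$ in Theorem \ref{main:2}. The third concerns the word ``general'' in Theorem \ref{main:1}.

\begin{example}[The Mori dream locus is not stable under specialization]\label{ex:nodal}
Take $(g',d')=(3,16)$. Choose a curve $B_1$ of genus $2$ and a point $p\in B_1$ such that $K_{B_1}-2p$ is not torsion. Attach an elliptic curve $B_2$ at $p$. Let $\mathcal C'\to T$ be a smoothing of $C'_0=B_1\cup B_2$ over a smooth connected curve, with smooth total space. We shrink $T$ around $0$ as needed.

The line bundle $\omega_{\mathcal C'/T}^{\otimes4}(B_2)$ restricts to $4K_{B_1}+5p$ on $B_1$ and to $3p$ on $B_2$. It is thus very ample and non-special on $C'_0$. Four general sections embed $C'_0$ in $\PP^3$, and they extend to embed the family. For $t\neq0$ the curve $C'_t\in H^S_{3,16}$ has $H\sim4K$, so it is $\QQ$-canonical.

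For all large $n_1,n_2$, a general link $C_0$ of $C'_0$ is smooth and connected. Indeed, the Bertini argument of Lemma \ref{lem:family} still applies, as the blowup $\PP(\II_{C'_0})$ has only one singular point. Extending the two equations as in that lemma gives a family $C_t\in H^S_{g,d}$ linked to $C'_t$. By Theorem \ref{thm:criterion}, the blowup along $C_t$ is a Mori Dream Space for every $t\neq0$.

On the blowup along $C_0$ consider
\[
D=13S_1+(13n_2-55)H=13S_2+(13n_1-55)H.
\]
It is non-negative on curves not contained in $S_1\cap S_2\cong C'_0$. By Lemma \ref{lem:residual} it restricts to $13K_{C'_0}-3H$ on $C'_0$. This is $K_{B_1}-2p$ on $B_1$ and $4p$ on $B_2$. So $D$ is nef and not semiample, and $C_0$ is outside the Mori dream locus.

A countable union of closed subsets of $H^S_{g,d}$ that contains every $C_t$ with $t\neq0$ also contains $C_0$. Hence the Mori dream locus of $H^S_{g,d}$ is not such a union.
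\end{example}

\begin{example}[Failure of Mori dreamness with all nef divisors semiample]\label{ex:other}
Take $(g',d')=(2,5)$ and $n_1=n_2=n\gg0$ with $n\equiv2\pmod7$. Then $d=n^2-5$, $g=(n-2)(n^2-10)+2$ and
\[
r=(n^2-4n-5)^2+40n-168.
\]
So $r$ lies strictly between two consecutive squares, and $r>8$ gives $8g<d^2$. Also $7\mid r$, while $-8$ is not a square modulo $7$. Theorem \ref{thm:quartic} now gives a curve in $H^S_{g,d}$ whose blowup is not a Mori Dream Space. Yet every nef integral divisor on that blowup is ample or a multiple of $H$, and so is semiample.
\end{example}

\begin{example}[A component with a larger Picard lattice]\label{ex:conic}
Let $S$ be a smooth quartic containing a smooth conic $Q$, and let $C\in|nH-5Q|$ be smooth and connected, with $n\gg0$. Then $d=4n-10>16$ and $r=300$. As $-8$ is not a square modulo $5$, all numerical assumptions of Theorem \ref{main:1} hold.

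A surface of degree $n$ cuts out $C+5Q$ on $S$. This puts us in Setup \ref{setup}, with $\Gamma=5Q\subset S_1\cong S$ and $a_1\geq a_2=50$. The sheaf $\OO_\Gamma$ is filtered by $\OO_Q(-lQ)\cong\OO_{\PP^1}(2l)$ for $0\leq l\leq4$. Hence line bundles of non-negative degree on $\Gamma$ have no $H^1$, and those of degree zero are trivial. By Propositions \ref{prop:contraction} and \ref{prop:flip}, $X$ is a Mori Dream Space.

The same holds for all nearby curves that lie on quartics. Indeed, since $d>16$ the quartic is unique, so it deforms with the curve. The class $(nH-C)/5$ stays integral and of type $(1,1)$, so $\OO_S(Q)$ deforms as well. The conic deforms with it, because $H^1(\OO_S(Q))=0$. Thus the locus of curves on smooth quartics in $H^S_{g,d}$ has a non-empty Euclidean open subset whose members all give Mori Dream Spaces.
\end{example}

\begin{thebibliography}{Har10}

\bibitem[Art62]{Art} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

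\bibitem[BL12]{BL} J.~Blanc and S.~Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. \textbf{105} (2012), 1047--1075.

\bibitem[Cut00]{Cut} S.~D.~Cutkosky, \emph{Irrational asymptotic behaviour of Castelnuovo--Mumford regularity}, J. Reine Angew. Math. \textbf{522} (2000), 93--103.

\bibitem[DZ25]{DZ} T.~Duarte Guerreiro and S.~Zikas, \emph{On Mori dreamness of blowups along space curves}, arXiv:2509.10148.

\bibitem[Har77]{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[Har10]{HarDef} R.~Hartshorne, \emph{Deformation Theory}, Grad. Texts in Math. 257, Springer, 2010.

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Ito14]{Ito} A.~Ito, \emph{Examples of Mori dream spaces with Picard number two}, Manuscripta Math. \textbf{145} (2014), 243--254; arXiv:1304.8005.

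\bibitem[Kle89]{Kle} J.~O.~Kleppe, \emph{Liaison of families of subschemes in $\PP^n$}, in: Algebraic Curves and Projective Geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 128--173.

\bibitem[Knu02]{Knu} A.~L.~Knutsen, \emph{Smooth curves on projective $K3$ surfaces}, Math. Scand. \textbf{90} (2002), 215--231.

\bibitem[K\"ur03]{Kur} A.~K\"uronya, \emph{A divisorial valuation with irrational volume}, J. Algebra \textbf{262} (2003), 413--423.

\bibitem[LN26]{LN} D.-W.~Lee and M.~Nagaoka, \emph{Mori dream fibers and the geometric generic fiber}, arXiv:2609.17103.

\bibitem[Mor84]{Mor} S.~Mori, \emph{On degrees and genera of curves on smooth quartic surfaces in $\PP^3$}, Nagoya Math. J. \textbf{96} (1984), 127--132.

\bibitem[PS74]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Rao79]{Rao} A.~P.~Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. \textbf{50} (1979), 205--217.

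\end{thebibliography}

\end{document}
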